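\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\Gd}{\widehat{G}^{\mathrm{d}}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Spin-lowest $K$-types for complex Lie groups]
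{Spin-lowest $K$-types for complex Lie groups:\\ convexity, a formula and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible unitary representation of a complex simple Lie group with non-zero Dirac cohomology is known to have a unique spin-lowest $K$-type, occurring once. We prove that this $K$-type is the point nearest to $\rho$ in the convex hull of all the $K$-types, and that the Dirac inequality holds on the whole hull with a quadratic remainder. We deduce a formula for it in every simply laced type, including $E_8$. We also show that uniqueness with multiplicity one characterizes these representations among the unitary ones with real infinitesimal character.
\end{abstract}

\maketitle

\section{Introduction}

The Dirac operator entered representation theory with Parthasarathy's construction of discrete series \cite{P1}. The positivity of its square gives a test for unitarity, the Dirac inequality \cite{P2}. Vogan's Dirac cohomology $H_D(\pi)$ \cite{V2} records the case of equality, and Huang and Pand\v zi\'c \cite{HP} proved that, when non-zero, it determines the infinitesimal character of $\pi$. We write $\Gd$ for the set of irreducible unitary representations of $G$ with $H_D(\pi)\neq 0$.

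Let $G$ be a connected, simply connected complex simple Lie group, and $K$ a maximal compact subgroup. We identify $K$-types with their highest weights and write $\{x\}$ for the dominant Weyl conjugate of $x$. The \emph{spin norm} \cite{D1} of a dominant weight $x$ is
$$
\|x\|_{\spin}=\|\{x-\rho\}+\rho\|,
$$
and the $K$-types of $\pi$ of least spin norm are called \emph{spin-lowest}. Every $\pi\in\Gd$ has Zhelobenko parameters $(\lambda,-s\lambda)$, where $s$ is an involution in the Weyl group $W$ and $2\lambda$ is dominant, regular and integral \cite{BP}. Its spin-lowest $K$-types have spin norm $\|2\lambda\|$.

Dong \cite[Theorem A]{D2} determined $\Gd$ for $E_6$. He found that every member has exactly one spin-lowest $K$-type, and that this $K$-type has multiplicity one. The classification and the multiplicity one theorem are now known for all complex simple groups. They are due to Ding and Dong \cite{DD} for $G_2$ and $F_4$, to Barbasch, Dong and Wong \cite{BDW} for the classical groups, to Dong and Wong \cite{DW3} for $E_7$, and to Barbasch and Wong \cite{BW} for $E_8$. Multiplicity one fails for the real group $E_{7(7)}$ \cite{DDW}.

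This paper strengthens the multiplicity one theorem in three ways. Let $\caC(\pi)$ be the convex hull of the highest weights of the $K$-types of $\pi$. Write $x\preceq x'$ when $x'-x$ is a non-negative real combination of the simple roots $\alpha_i$, and let $\varpi_i$ be the fundamental weights.

\medskip
\noindent\textbf{Theorem A.}
{\itshape Let $\pi=J(\lambda,-s\lambda)\in\Gd$ have spin-lowest $K$-type $\mu$, and choose $y\in W$ with $y(\mu-\rho)$ dominant. Then every $x\in\caC(\pi)$ satisfies
\begin{itemize}
\item[a)] $\{x-\rho\}+\rho\succeq 2\lambda$;
\item[b)] $\langle y(x-\mu),\varpi_i\rangle\geq 0$ whenever $\langle\lambda,\alpha_i^\vee\rangle>1/2$;
\item[c)] $\|x\|_{\spin}^2\geq\|2\lambda\|^2+\|x-\mu\|^2$.
\end{itemize}
Moreover, $\mu$ is the point of $\caC(\pi)$ nearest to $\rho$.}
\medskip

The uniqueness theorem says that $\|x\|_{\spin}>\|2\lambda\|$ for each $K$-type $x\neq\mu$. Part c) quantifies this and extends it to the hull. The coefficient $1$ of $\|x-\mu\|^2$ is best possible when $\pi$ is infinite-dimensional. Part b) is an analogue of the cone of $K$-types in the theory of Vogan and Zuckerman \cite{VZ}. For general unitary representations the Dirac inequality fails on the hull (Example \ref{ex-sl2}).

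The second result locates $\mu$. Assume that $G$ is simply laced, and put
$$
\gamma=2\lambda-\rho,\qquad
\Sigma(\pi)=\{\beta>0\mid\langle\lambda,\beta^\vee\rangle=1,\ s\beta<0\}.
$$
Let $R_0$ be the set of roots $\beta$ in the span of $\Sigma(\pi)$ with $\langle\gamma,\beta\rangle>0$. To \emph{compress} a set $R$ of roots along a simple root $\alpha$ is to replace each $\beta\in R$ by $\beta-\alpha$, provided that $\beta-\alpha$ is a root outside $R$.

\medskip
\noindent\textbf{Theorem B.}
{\itshape Let $G$ be simply laced and $\pi=J(\lambda,-s\lambda)\in\Gd$. Compress $R_0$ along simple roots orthogonal to $\gamma$ until no such compression changes it. The final set $R$ is independent of the order of the steps, and the spin-lowest $K$-type of $\pi$ is
$$
\mu=\Big\{2\lambda-\sum_{\beta\in R}\beta\Big\}.
$$}

Dong and Wong gave rules in coordinates for the classical groups \cite{DW1,DW2}, and the spin-lowest $K$-types for $E_6$ and $E_7$ were tabulated with computer assistance \cite{D2,DW3}. We know of no earlier rule or table for $E_8$. We do not prove a formula in the non-simply laced types.

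The third result is a converse to the multiplicity one theorem.

\medskip
\noindent\textbf{Theorem C.}
{\itshape Let $\pi$ be an irreducible unitary representation of $G$ with real infinitesimal character. If $H_D(\pi)=0$, then the number of spin-lowest $K$-types of $\pi$, counted with multiplicity, is even. Hence $\pi\in\Gd$ if and only if $\pi$ has a unique spin-lowest $K$-type and this $K$-type occurs once.}
\medskip

One may hope that the last condition forces a Hermitian module with real infinitesimal character to be unitary. Example \ref{ex-G2} disproves this.

Theorems A and B rely on the known classification, quoted as Theorem \ref{thm-known}. They need no further machine calculation. The proof of Theorem B uses the easy half of the inequalities of Berenstein and Sjamaar \cite{BS}, under the Levi-movability condition of Belkale and Kumar \cite{BK}. The special role of $\rho$ in such inequalities was exploited by Chiriv\`i, Kumar and Maffei \cite{CKM}. Compression is the shifting operation of \cite{EKR}, and the root combinatorics in Section 4 is close to that of Panyushev \cite{Pa}. Theorem C uses the idea behind the twisted Dirac index of Barbasch, Pand\v zi\'c and Trapa \cite{BPT}.

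Section 2 fixes notation and states the results that we quote. Theorem A is proved in Section 3 and Theorem B in Section 4. Section 5 applies the formula to $E_6$ and $E_8$, and Section 6 treats the converse.

\section{Preliminaries}

Let $\frg_0=\frk_0\oplus\frp_0$ be the Cartan decomposition of the Lie algebra of $G$, with Cartan involution $\theta$ and complexification $\frg=\frk\oplus\frp$. Let $H=TA$ be a $\theta$-stable Cartan subgroup. We fix a positive system $\Delta^+$ in the root system $\Delta$ of the complex Lie algebra $\frg_0$, and number the simple roots as in Bourbaki. The symbol $[n_1,\dots,n_l]$ means $\sum n_i\varpi_i$. The invariant form is scaled so that long roots have squared length $2$, and it identifies $\bbR\Delta$ with $\fra_0$. The $K$-type $V_\delta$ is also regarded as a holomorphic representation of $G$. Recall that dominant weights $x,x'$ satisfy $x\preceq x'$ exactly when $x\in\conv(Wx')$.

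Levi subgroups $L$ contain $H$ but need not be standard. They carry the positive system $\Delta_L^+=\Delta_L\cap\Delta^+$. The symbols $K_L$, $W_L$, $\rho_L$, $V^L_\tau$, $\{\cdot\}_L$ and $\preceq_L$ have the evident meaning. Note that $x\preceq_L x'$ implies $x\preceq x'$.

\subsection{Zhelobenko parameters and Dirac cohomology}
Let $X(\lambda_1,\lambda_2)$ be the principal series with $T$-parameter $\lambda_1-\lambda_2$ and $A$-parameter $\lambda_1+\lambda_2$. Its subquotient containing the $K$-type $\{\lambda_1-\lambda_2\}$ is $J(\lambda_1,\lambda_2)$. These modules exhaust the irreducible $(\frg,K)$-modules, and the pair $(\lambda_1,\lambda_2)$ is unique up to the diagonal action of $W$ \cite{Zh}. When the parameters are real, the module is Hermitian if and only if some element of $W$ fixes the $T$-parameter and negates the $A$-parameter.

The Dirac operator is $D=\sum Z_i\otimes Z_i$, for an orthonormal basis $Z_i$ of $\frp_0$. It acts on $\pi\otimes S$, where the spin module $S$ is a multiple of $V_\rho$. For unitary $\pi$ we have $H_D(\pi)=\ker D$. A unitary $J(\lambda,-s\lambda)$, with $2\lambda$ dominant regular integral, lies in $\Gd$ exactly when it has a $K$-type $\mu$ with
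\begin{equation}\label{eq-slkt}
\{\mu-\rho\}+\rho=2\lambda .
\end{equation}
Such $\mu$ are then its spin-lowest $K$-types. See \cite[Section 2]{BP} and \cite{D1}.

\subsection{Tensor products and branching}
We use three standard facts.
\begin{itemize}
\item[(B1)] For $N\geq 1$, the module $V_{\{\delta-N\rho\}}$ occurs exactly once in $V_\delta\otimes V_{N\rho}$, and every highest weight of this product is $\succeq\{\delta-N\rho\}$ \cite{PRV}.
\item[(B2)] For a connected reductive subgroup $L$ of a connected reductive group, the pairs $(\delta,\tau)$ with $V^L_\tau\subset V_\delta$ are closed under addition. This follows by multiplying sections in the Borel--Weil theorem.
\item[(B3)] Let $\pr$ be the orthogonal projection of $\frp_0$ onto $\frp_0\cap\operatorname{Lie}L$. The set of $L$-dominant points of $\pr(K\cdot\delta)\cap\fra_0$ is the closure of the set of $z$ such that $V^L_{Nz}\subset V_{N\delta}$ for some $N\geq 1$. See \cite{He} and \cite{BS}.
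\end{itemize}

\begin{lemma}\label{lem-prv}
If $a$ and $b$ are dominant and $w\in W$, then $a-b\in\conv(W(a-wb))$.
\end{lemma}
\begin{proof}
Put $v=a-wb$, and suppose that $s_iw$ is shorter than $w$. Then $m=-\langle wb,\alpha_i^\vee\rangle$ satisfies $0\leq m\leq\langle v,\alpha_i^\vee\rangle$. So $a-s_iwb=v-m\alpha_i$ lies between $v$ and $s_iv$. Now use induction on the length of $w$.
\end{proof}

\subsection{The classification}
The following theorem was conjectured by Barbasch and Pand\v zi\'c \cite{BP}. Table \ref{table} lists the non-trivial unipotent representations that occur in it. Those induced from characters have been removed by induction in stages. The classical rows use the usual coordinates, with $a+b=n$. The last column is explained in Lemma \ref{lem-unip}.

\begin{table}[ht]
\centering
\caption{The unipotent representations}\label{table}
\small
\begin{tabular}{l|l|l}
type & $2\lambda$ & $U$\\
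\hline
$B_n$, $1\leq a\leq b$ & $(2b-1,2b-3,\dots,2a+1;\,2a,2a-1,\dots,1)$ & $\sum_{i\leq a}\bbR(e_{2i-1}+e_{2i})$\\
$C_n$ & $(2n-1,2n-3,\dots,1)$ & $\bbR e_1$\\
$D_n$, $2\leq a\leq b$ & $(2b-2,2b-4,\dots,2a;\,2a-1,2a-2,\dots,0)$ & $\sum_{i\leq 2a}\bbR e_i$\\
$F_4$ & $[1,1,2,2]$ & $\bbR\varpi_1$\\
$E_7$ & $[1,1,1,1,1,1,2]$ & $\{\alpha_2,\alpha_5,\alpha_7\}^\perp$\\
$E_8$ & $[1,1,1,1,1,1,2,2]$ & $\{\alpha_2,\alpha_3,\alpha_4,\alpha_5\}^\perp$\\
$G_2,E_6,E_7,E_8$ & $\rho$ & $\fra_0$
\end{tabular}
\end{table}

\begin{thm}\label{thm-known}
{\rm (\cite{BP,BDW,DD,D2,DW3,BW})}
Let $\pi=J(\lambda,-s\lambda)\in\Gd$. There is a Levi subgroup $L$ with the following properties.
\begin{itemize}
\item[a)] The element $s$ is the longest element of the Weyl group of $\{\beta\in\Delta_L\mid\langle\lambda,\beta^\vee\rangle\in\mathbb{Z}\}$.
\item[b)] The module $\sigma=J_L(\lambda,-s\lambda)$ lies in $\widehat{L}^{\mathrm{d}}$, and $\pi$ is the lowest $K$-type subquotient of the representation parabolically induced from $\sigma$.
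\item[c)] On each simple factor of $L$, either $\sigma$ is trivial or $2\lambda$ is as in Table \ref{table}.
\end{itemize}
Furthermore, $\pi$ has a unique spin-lowest $K$-type, and it occurs once.
\end{thm}

The representations in rows four to six of the table are spherical. The one for $F_4$ is the minimal representation.

\section{The Dirac inequality on the convex hull}

In this section we prove Theorem A. We show that parabolic induction preserves part a), and then check part a) for Table \ref{table}.

\subsection{Induction}
The main point is an estimate for the restriction of $V_{N\rho}$ to $L$ that is uniform in $N$.

\begin{lemma}\label{lem-key}
Let $\kappa$ be dominant and let $z$ be $L$-dominant. If $V^L_{Nz}$ occurs in $V_{N\kappa}\otimes V_{N\rho}$ for some $N\geq 1$, then
$$
\{z-\rho_L\}_L+\rho_L\preceq\kappa+\rho .
$$
\end{lemma}
\begin{proof}
By (B2) for $L\subset G\times G$, the hypothesis holds for all multiples of $N$. Weyl's formula gives $\ch V_{N\rho}=E_N\cdot\ch V^L_{N\rho_L}$, where
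$$
E_N=\prod_{\alpha\in\Delta^+\setminus\Delta_L}
\big(e^{N\alpha/2}+e^{(N-2)\alpha/2}+\dots+e^{-N\alpha/2}\big).
$$
Consider the polytope
$$
Z=\conv(W\kappa)+\sum_{\alpha\in\Delta^+\setminus\Delta_L}[-\alpha/2,\alpha/2].
$$
Both $E_N$ and $Z$ are $W_L$-invariant, because $W_L$ permutes the roots of $\Delta^+\setminus\Delta_L$ up to sign. The exponents in $f_N=E_N\cdot\ch V_{N\kappa}$ lie in $NZ$.

The multiplicity of $V^L_{Nz}$ in $V_{N\kappa}\otimes V_{N\rho}$ is the coefficient of $e^{Nz+\rho_L}$ in
$$
f_N\sum_{w\in W_L}\operatorname{sgn}(w)\,e^{(N+1)w\rho_L}.
$$
As it is non-zero, $Nz+\rho_L-(N+1)w\rho_L\in NZ$ for some $w\in W_L$. One $w$ serves for infinitely many $N$. Dividing by $N$ and passing to the limit gives $z-w\rho_L\in Z$. Since $Z$ is convex and $W_L$-invariant, Lemma \ref{lem-prv} for $L$ shows that $\{z-\rho_L\}_L\in Z$. Finally, every point of $Z$ is $\preceq\kappa+\rho-\rho_L$.
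\end{proof}

Fix a dominant regular integral weight $\Lambda$, and put $\gamma=\Lambda-\rho$. We call an admissible $K_L$-module $\sigma$ \emph{$\Lambda$-convex} if
$$
\{z-\rho_L\}_L+\rho_L\succeq_L\Lambda\qquad\text{for all }z\in\caC(\sigma).
$$
A $K_L$-type at which equality holds is called \emph{critical}. By (B1), the number of critical types of a $\Lambda$-convex module, counted with multiplicity, equals the multiplicity of $V^L_{\Lambda-\rho_L}$ in $\sigma\otimes V^L_{\rho_L}$.

\begin{prop}\label{prop-ind}
If $\sigma$ is $\Lambda$-convex, then so is $\Ind_{K_L}^K\sigma$. The two modules have the same number of critical types, counted with multiplicity.
\end{prop}
\begin{proof}
By continuity it suffices to treat a point $x=(\delta_1+\dots+\delta_N)/N$, where the $\delta_j$ are $K$-types of the induced module. Each $V_{\delta_j}$ contains a type $\tau_j$ of $\sigma$. Put $z=(\tau_1+\dots+\tau_N)/N\in\caC(\sigma)$ and $\kappa=\{x-\rho\}$. By (B2), (B1) and the self-duality of $V_{N\rho}$,
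$$
V^L_{Nz}\subset V_{Nx}\subset V_{N\kappa}\otimes V_{N\rho}.
$$
Lemma \ref{lem-key} now gives $\kappa+\rho\succeq\{z-\rho_L\}_L+\rho_L\succeq\Lambda$.

The count is essentially that of \cite{BP,BDW}. The function $E_1$ is the character of the self-dual spin module $S'$ of $\frk/\frk_L$. Frobenius reciprocity gives
$$
\Hom_{\frk}(V_\gamma,\ \Ind_{K_L}^K\sigma\otimes V_\rho)\cong
\Hom_{\frk_L}(V_\gamma\otimes S',\ \sigma\otimes V^L_{\rho_L}).
$$
All weights of $V_\gamma\otimes S'$ are $\preceq\Lambda-\rho_L$, and this weight occurs once. All highest weights of $\sigma\otimes V^L_{\rho_L}$ are $\succeq\Lambda-\rho_L$. So the dimension of the right side is the multiplicity of $V^L_{\Lambda-\rho_L}$ in $\sigma\otimes V^L_{\rho_L}$.
\end{proof}

The same proof applies when $G$ is replaced by a Levi subgroup containing $L$.

\subsection{The unipotent representations}

\begin{lemma}\label{lem-fixed}
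Let $G$ be of type $E_7$ (resp.\ $E_8$), and let $\frs'\subset\frg_0$ be the derived algebra of a Levi subalgebra of type $D_6$ (resp.\ $E_7$). If $V_\delta$ has a non-zero $\frs'$-fixed vector, then $\delta$ is orthogonal to $J=\{\alpha_2,\alpha_5,\alpha_7\}$ (resp.\ $J=\{\alpha_2,\alpha_3,\alpha_4,\alpha_5\}$).
\end{lemma}
\begin{proof}
Together with its centralizer, $\frs'$ forms a symmetric subalgebra $\frs=\frs'\oplus\mathfrak{sl}_2$ of type EVI (resp.\ EIX). The black nodes of its Satake diagram form $J$. Let $\frq_J$ be the standard parabolic subalgebra for $J$, and $\frg_J$ the derived algebra of its Levi factor. After conjugating $\frs$, the Iwasawa decomposition gives $\frg_0=\frs+\frq_J$ and $\frg_J\subset\frs$. Moreover $\frg_J$ centralizes a non-zero subspace of $\frs^\perp$.

The simple factors of $\frg_J$ have Dynkin index one, so each lies in a single simple factor of $\frs$. The factor $\mathfrak{sl}_2$ fixes no non-zero vector of $\frs^\perp$. Hence $\frg_J\subset\frs'$.

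Let $V'\subset V_\delta$ be the irreducible $\frg_J$-module generated by the highest weight vector. It is $\frq_J$-stable, so it generates $V_\delta$ under $\frs$. The projection onto the $\frs'$-fixed vectors commutes with $\frs$, and is therefore non-zero on $V'$. Thus $V'$ is trivial.
\end{proof}

\begin{lemma}\label{lem-unip}
Let $\sigma$ be a representation in Table \ref{table}. Its $K$-types lie in $U$, its spin-lowest $K$-type is the orthogonal projection of $\rho$ to $U$, and it is $2\lambda$-convex.
\end{lemma}
\begin{proof}
If $2\lambda=\rho$ and $U=\fra_0$, everything follows from \eqref{eq-slkt}. So we omit the last row.

The $K$-types lie in $U$ by \cite[Theorem 3.1]{BDW} in the classical cases. For $F_4$ they are the multiples of the highest root $\varpi_1$ (\cite{V1}, \cite[Section 4]{DD}). For $E_7$ (resp.\ $E_8$), the roots $\beta$ with $\langle\lambda,\beta^\vee\rangle=1$ are
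$$
\alpha_4+\alpha_5,\quad \alpha_1+\alpha_3,\quad \alpha_2+\alpha_4,\quad \alpha_5+\alpha_6,\quad \alpha_3+\alpha_4,\quad \alpha_7\quad(\text{resp.\ also }\alpha_8).
$$
They are the simple roots of a Levi subgroup $L'$ of type $D_6$ (resp.\ $E_7$). The module $J_{L'}(\lambda,\lambda)$ is one-dimensional, and $\sigma=J(\lambda,\lambda)$ is a subquotient of the representation induced from it. So Lemma \ref{lem-fixed} applies to each $K$-type of $\sigma$.

Write $\rho=\rho_U+\rho^\perp$ with $\rho_U\in U$ and $\rho^\perp\perp U$, and put $\gamma=2\lambda-\rho$. Then $\|\rho^\perp\|=\|\gamma\|$. Indeed, in the classical rows these two vectors have the same coordinates up to order and sign. For $F_4$, $E_7$ and $E_8$ their common squared length is $7$, $3/2$ and $14$. The spin-lowest $K$-type $\mu$ lies in $U$, and $\|\mu-\rho\|=\|\gamma\|$ by \eqref{eq-slkt}. Hence $\mu=\rho_U$ and $\{-\rho^\perp\}=\gamma$.

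In each row, $U$ is spanned by mutually orthogonal roots. The product $w$ of their reflections is $-1$ on $U$ and $1$ on $U^\perp$. For $x\in U$, the midpoint of $x-\rho$ and $w(x-\rho)$ is $-\rho^\perp$. Therefore $\gamma\preceq\{x-\rho\}$.
\end{proof}

\subsection{Proof of Theorem A}
Take $L$ and $\sigma$ from Theorem \ref{thm-known}, and put $\Lambda=2\lambda$. On the center of $K_L$, every type of $\sigma$ agrees with $\lambda+s\lambda$, hence with $\Lambda$. On a simple factor where $\sigma$ is trivial we have $\Lambda=2\rho_L=\{0-\rho_L\}_L+\rho_L$. Lemma \ref{lem-unip} covers the other factors. So $\sigma$ is $\Lambda$-convex. Since $\pi|_K\subset\Ind_{K_L}^K\sigma$, Proposition \ref{prop-ind} gives a).

Next put $x_t=\mu+t(x-\mu)\in\caC(\pi)$ for $0<t\leq 1$. Then
$$
y(x_t-\rho)=\gamma+t\,y(x-\mu).
$$
For small $t$, this weight is made dominant by an element of the stabilizer of $\gamma$. That stabilizer fixes $\varpi_i$ whenever $\langle\gamma,\alpha_i^\vee\rangle>0$. For such $i$, part a) at $x_t$ yields
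$$
0\leq\langle\{x_t-\rho\}-\gamma,\varpi_i\rangle=t\,\langle y(x-\mu),\varpi_i\rangle .
$$
This is b).

The weight $\gamma=y(\mu-\rho)$ is a non-negative combination of these $\varpi_i$. Hence $\langle x-\mu,\mu-\rho\rangle\geq 0$, that is,
$$
\|x-\rho\|^2\geq\|x-\mu\|^2+\|\mu-\rho\|^2 .
$$
So $\mu$ is the point of $\caC(\pi)$ nearest to $\rho$. Using a) once more,
$$
\|x\|_{\spin}^2=\|x-\rho\|^2+2\langle\{x-\rho\},\rho\rangle+\|\rho\|^2
\geq\|x-\mu\|^2+\|\gamma+\rho\|^2,
$$
which is c). \qed

\medskip
The ratio $\|x\|_{\spin}/\|x-\mu\|$ tends to $1$ as $x\to\infty$. Thus the coefficient in c) cannot be increased when $\caC(\pi)$ is unbounded.

\begin{example}\label{ex-sl2}
For $SL(2,\bbC)$ and $1/2<t<1$, the complementary series $J(t\rho,t\rho)$ has $K$-types $0,2\rho,4\rho,\dots$. Their hull contains $\rho$, and $\|\rho\|_{\spin}=\|\rho\|<\|2t\rho\|$. So unitarity alone does not give the Dirac inequality on $\caC(\pi)$. \hfill\qed
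\end{example}

\section{A formula for the spin-lowest $K$-type}

In this section $G$ is simply laced, and all Lie algebras are complex subalgebras of $\frg_0$. We first treat representations induced from characters, and then deduce Theorem B. The sum of a set $R$ of roots is written $2\rho(R)$.

\subsection{Representations induced from characters}
Let $\Lambda=[\Lambda_1,\dots,\Lambda_l]$ be dominant regular integral, and put $\gamma=\Lambda-\rho$. Let $\Sigma$ be any set of roots $\beta$ with $\langle\Lambda,\beta\rangle=2$. Such a root is either a simple root $\alpha_i$ with $\Lambda_i=2$, or an \emph{edge} $\alpha_i+\alpha_j$ with $\Lambda_i=\Lambda_j=1$. Let $L$ be the Levi subgroup with roots $\Delta\cap\bbR\Sigma$.

\begin{lemma}\label{lem-levi}
The simple roots of $L$ are the elements of $\Sigma$. The weight $\chi=\Lambda-2\rho_L$ is a character of $K_L$, and $\Ind_{K_L}^K\bbC_\chi$ has exactly one critical type.
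\end{lemma}
\begin{proof}
Color the Dynkin diagram with two alternating colors. Define a linear form which is $\pm1$ on $\alpha_i$, according to color, if $\Lambda_i=1$, and is $0$ on the other simple roots. It vanishes on $\Sigma$. Hence $\Delta_L$ has no root $\beta$ with $\langle\Lambda,\beta\rangle=1$. So the elements of $\Sigma$ are indecomposable in $\Delta_L^+$. As they span $\bbR\Delta_L$, they form its simple system. It follows that $\chi\perp\Delta_L$ and that $\bbC_\chi$ is $\Lambda$-convex and critical. Now apply Proposition \ref{prop-ind}.
\end{proof}

Denote this critical type by $\mu=\mu(\Lambda,\Sigma)$. We grade $\frg_0$ by giving the root $\beta$ the \emph{degree} $\langle\gamma,\beta\rangle$. Let $M$ be the Levi subgroup of degree zero, and $\fru$ the sum of the root spaces of positive degree. Let $\overline{Q}$ be the parabolic subgroup of non-positive degree, and $\overline{B}_M$ the Borel subgroup of $M$ given by the negative roots. Put $\frn=\fru\cap\operatorname{Lie}L$, and let $R_0$ be its set of roots.

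By a \emph{limit} of a subspace $V'$ of an $M$-module we mean a $\overline{B}_M$-stable point in the closure of $M\cdot V'$ in the Grassmannian. A limit of $\frn$ is a subalgebra spanned by root vectors, with the same dimension as $\frn$ in each degree.

If $w\rho$ is $M$-dominant, put $R_w=\{\beta>0\mid\langle w\rho,\beta\rangle<0\}$. Then $w\rho=\rho-2\rho(R_w)$ and $\fru=\frn_w\oplus\fru_w$, where $\frn_w$ is spanned by the root spaces for $R_w$ and $\fru_w$ by the remaining ones. Let $y$ be the unique element of $W$ such that $y(\mu-\rho)=\gamma$ and $y\rho$ is $M$-dominant. Then
\begin{equation}\label{eq-mu}
\mu=\{\gamma+y\rho\}=\{\Lambda-2\rho(R_y)\}.
\end{equation}
We will show that $\frn_y$ is the only limit of $\frn$.

\begin{lemma}\label{lem-exist}
The algebra $\frn_y$ is a limit of $\frn$, and it is generated in degree one.
\end{lemma}
\begin{proof}
By (B3) there is $k\in K$ with $\pr(k\mu)=\chi$. Put $a=k(\mu-\rho)\in K\cdot\gamma$ and $b=k\rho$. Since $K_L$ fixes $\chi$, we may assume that $\pr(b)$ is an $L$-antidominant element of $\fra_0$. Then $\pr(a)=\chi-\pr(b)$ lies in $\fra_0$ too, and $\pr(a)\preceq\gamma$ by Kostant's convexity theorem. Apply (B3) and Lemma \ref{lem-key} with $\kappa=0$ to $z=\{\pr(b)\}_L$. As $\pr(b)+\rho_L$ is $W_L$-conjugate to $z-\rho_L$, we get $\pr(b)\preceq\rho-2\rho_L$. These two upper bounds add up to $\chi$, so
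$$
\pr(a)=\gamma,\qquad \pr(b)=\rho-2\rho_L=\chi-\gamma .
$$
Comparing norms gives $a=\gamma$. Hence $b=m\cdot y\rho$ for some $m\in K\cap M$.

Consider the Hermitian form $v\mapsto\langle b,[v,-\theta v]\rangle$ on $\fru$. It is positive definite on $m\fru_y$. On $\frn$ it depends only on $\pr(b)$, and $\langle\pr(b),\beta\rangle=-\langle\gamma,\beta\rangle<0$ for $\beta\in R_0$. So it is negative definite on $\frn$. Thus $m^{-1}\frn\cap\fru_y=0$, and the projection $m^{-1}\frn\to\frn_y$ is a graded injection. Moreover
$$
\langle\gamma,2\rho(R_y)\rangle=\langle\gamma,\rho-b\rangle=\langle\gamma,2\rho_L\rangle=\langle\gamma,2\rho(R_0)\rangle .
$$
All degrees are positive, so the injection is bijective. Therefore $m^{-1}\frn$ is the graph of a map $\frn_y\to\fru_y$. Under $\exp(-t\,y\rho)\in A$ it tends to $\frn_y$ as $t\to+\infty$. The space $\frn_y$ is $\overline{B}_M$-stable because $y\rho$ is $M$-dominant. This proves the first claim.

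The set $R_y$ consists of the roots of positive degree in the positive system $\Psi=-y\Delta^+$. The simple roots $-y\alpha_i$ of $\Psi$ have degree $\langle\rho-\mu,\alpha_i\rangle\leq 1$. We show, by induction on the height in $\Psi$, that each $\beta\in\Psi$ of degree at least $2$ is a sum of two roots of $\Psi$, one of which has degree $1$.

Since $\beta$ is not simple, it can be written $\beta_1+\beta_2$ in $\Psi$ with $\deg\beta_1\leq 1$. Take $\beta_1$ of greatest height. We are done if $\deg\beta_1=1$. Otherwise $\deg\beta_2\geq 2$, and by induction $\beta_2=\delta_1+\delta_2$ in $\Psi$ with $\deg\delta_1=1$. As $\langle\beta_1,\beta_2\rangle=-1$, one of $\beta_1+\delta_1$ and $\beta_1+\delta_2$ is a root. The first would contradict the choice of $\beta_1$. So $\beta=\delta_1+(\beta_1+\delta_2)$ is a decomposition of the required kind.
\end{proof}

\begin{lemma}\label{lem-gen}
A limit $\frn'$ of $\frn$ that is generated in degree one equals $\frn_y$.
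\end{lemma}
\begin{proof}
Let $R'$ be the set of roots of $\frn'$. We claim that if $\beta\in R'$ is a sum $\beta_1+\beta_2$ of positive roots, then $\beta_1$ or $\beta_2$ lies in $R'$. We use induction on $\deg\beta$. In degree one the claim follows from $\overline{B}_M$-stability.

In higher degree, write $\beta=\delta_1+\delta_2$ with $\delta_1,\delta_2\in R'$. Since $\langle\beta,\beta_1\rangle=1$, we may assume $\langle\delta_1,\beta_1\rangle>0$. Then either $\beta_1=\delta_1$, or $\nu=\delta_1-\beta_1=\beta_2-\delta_2$ is a root. Suppose that $\nu>0$. Induction applied to $\delta_1=\beta_1+\nu$ gives $\beta_1\in R'$ or $\nu\in R'$, and in the second case $\beta_2=\nu+\delta_2\in R'$. The case $\nu<0$ is symmetric. This proves the claim.

So $R'$ and $\Delta^+\setminus R'$ are both closed, and hence $\frn'=\frn_w$ for some $w$ with $w\rho$ dominant for $M$. Transversality is an open condition, so $\frn\oplus m\fru_w=\fru$ for some $m\in M$.

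Let $v\in V_\mu$ be a vector of weight $w\mu$. The line through $mv$ is fixed by a Borel subgroup $B'$ whose Lie algebra contains $m\fru_w$. The product map $L\times\overline{Q}\times B'\to G$ is a submersion at the identity, so its image is Zariski dense. Let $f\colon V_\mu\to\bbC_\chi$ be a non-zero $L$-map. By density, $f(qv)\neq 0$ for some $q\in\overline{Q}$. Every weight in $qv$ pairs with $\gamma$ to at most $\langle w\mu,\gamma\rangle$. Hence
$$
\langle w\mu,\gamma\rangle\geq\langle\chi,\gamma\rangle
=\langle\Lambda-2\rho(R_w),\gamma\rangle=\langle\gamma+w\rho,\gamma\rangle,
$$
where we used that $\frn$ and $\frn_w$ have the same graded dimension. Thus $\langle w(\mu-\rho),\gamma\rangle\geq\|\gamma\|^2$. Since $\|\mu-\rho\|=\|\gamma\|$, we conclude that $w(\mu-\rho)=\gamma$. So $w=y$.
\end{proof}

\begin{lemma}\label{lem-unique}
The only limit of $\frn$ is $\frn_y$.
\end{lemma}
\begin{proof}
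It suffices to show that the degree one part $\frn(1)$ has only one limit. Indeed, by Lemma \ref{lem-exist} every limit of $\frn$ then contains $\frn_y$, and has the same dimension.

The degree one part of $\fru$ is the sum of the irreducible $M$-modules with lowest weights $\alpha_i$, where $\Lambda_i=2$. The space $\frn(1)$ is the sum of its intersections with them. The intersection for $i$ is zero if $\alpha_i\notin\Sigma$. Otherwise it is generated under $L\cap M$ by the lowest weight vector. In that case the module and the subspace are both tensor products over the simple factors of $M$ adjacent to $\alpha_i$, and the limits of the subspace are the tensor products of the limits of its factors. So we may work with one $\alpha_i\in\Sigma$ and one simple factor of $M$. In other words, after shrinking the Dynkin diagram, we may assume that $\gamma=\varpi_i$, where $i$ is an end node.

By the Borel fixed point theorem, each limit of $\frn(1)$ is the degree one part of a limit of $\frn$. In view of Lemma \ref{lem-gen}, it remains to show that every limit of $\frn$ is now generated in degree one.

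This is clear if $\frn=\frn(1)$, and in particular if $\alpha_i$ has coefficient one in the highest root. The other end nodes are $i=2$ in $E_6$, $i=1,2$ in $E_7$, and $i=1,2,8$ in $E_8$. Write $jk$ for the edge $\alpha_j+\alpha_k$. Two edges are joined in the diagram of $\Sigma$ exactly when they are disjoint and adjacent in the diagram of $G$. The root $\alpha_i$ is joined to the edges that contain its neighbor. So the component of $\alpha_i$ in $\Sigma$ is part of one of the following diagrams:
\begin{itemize}
\item[$\bullet$] for $i=8$, the chain $\alpha_8,67,45,13,24,56,34$, of type $A_7$;
\item[$\bullet$] for $i=1$, the chain $\alpha_1,34,56$ with $24$ and $78$ joined to $56$, of type $D_5$;
\item[$\bullet$] for $i=2$, the chain $78,56,34,\alpha_2,45$ with $13$ and $67$ joined to $45$, of type $D_7$.
\end{itemize}
Thus $\frn=\frn(1)$ unless $i=2$ and the component is of type $D_{b+3}$ with $2\leq b\leq 4$. In that case $\frn$ has dimension $6b$ in degree one, dimension $\binom b2$ in degree two, and nothing in higher degree.

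For $i=2$ in $E_l$, the degree one part of $\fru$ is $\bigwedge^3\bbC^l$. Its roots are the triples in $\{1,\dots,l\}$, with $\alpha_2=\{1,2,3\}$. The simple roots $\alpha_1,\alpha_3,\alpha_4,\dots$ of $M$ are $e_2-e_1,e_3-e_2,e_4-e_3,\dots$. Two triples add up to a root exactly when they are disjoint. In the remaining case
$$
\frn(1)=\textstyle\bigwedge^2\langle e_1,e_3,e_5,e_7\rangle\wedge\langle e_2,e_4,\dots,e_{2b}\rangle .
$$
This space lies in $\bigwedge^2F\wedge F'$ for some subspaces $F\subset F'$ of dimensions $4$ and $4+b$. The same holds for any limit, since flag varieties are complete. By the Borel fixed point theorem we may then take $F=\langle e_1,\dots,e_4\rangle$ and $F'=\langle e_1,\dots,e_{4+b}\rangle$.

Now $\bigwedge^2F\wedge F'$ is spanned by $6b+4$ triples, so the limit omits exactly four of them. For $5\leq p<q\leq 4+b$, the set $\{1,2,3,4,p,q\}$ splits in six ways into two of these triples, and the twelve triples involved are distinct. At least one splitting survives in the limit. So the degree one part of a limit generates $\binom b2$ root spaces of degree two, as required.
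\end{proof}

\begin{prop}\label{prop-formula}
Repeated compression of $R_0$ along the simple roots of $M$ always ends at the same set $R$, and $\mu(\Lambda,\Sigma)=\{\Lambda-2\rho(R)\}$.
\end{prop}
\begin{proof}
Let $\alpha$ be a simple root of $M$. The $\alpha$-strings in $\fru$ have at most two elements. So, as $t\to\infty$, the operator $\exp(t\operatorname{ad}e_{-\alpha})$ carries a sum of root spaces in $\fru$ to the sum for the compressed set. A compression that changes the set lowers its total height, so the process stops. The final set spans a $\overline{B}_M$-stable subspace in the closure of $M\cdot\frn$. By Lemma \ref{lem-unique} this set is $R_y$, and \eqref{eq-mu} gives the formula.
\end{proof}

\subsection{Proof of Theorem B}
Now let $L$ and $\sigma$ be as in Theorem \ref{thm-known}, and put $\Lambda=2\lambda$. We first check that
\begin{equation}\label{eq-Sigma}
\Sigma(\pi)=\{\beta\in\Delta_L\mid\langle\Lambda,\beta\rangle=2\}.
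\end{equation}
Let $\Delta_\lambda$ be the set of roots on which $\Lambda$ is even. By Theorem \ref{thm-known}a), it is enough to show that $\bbR\Delta_L$ is spanned by simple roots of $\Delta_\lambda$. Every root with $\langle\Lambda,\beta\rangle=2$ is simple in $\Delta_\lambda$. This settles the factors of $L$ on which $\sigma$ is trivial.

On a factor of rank $r$ from Table \ref{table}, the nodes labeled $1$ by $\Lambda$ form a connected diagram containing $D_4$, and the other nodes are labeled $2$. So the factor has $r-1$ roots with $\langle\Lambda,\beta\rangle=2$. The four simple roots of that $D_4$ have label $1$, so they are simple in $\Delta$. Their sum has value $4$ and is not a sum of two edges. It is therefore an $r$-th simple root of $\Delta_\lambda$. This proves \eqref{eq-Sigma}.

Let $L'\subset L$ be the Levi subgroup with simple roots $\Sigma(\pi)$, and put
$$
\sigma'=\Ind_{K_{L'}}^{K_L}\bbC_{\Lambda-2\rho_{L'}}.
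$$
By Proposition \ref{prop-ind}, $\sigma'$ has one critical type. We claim that it is the critical type $\tau$ of $\sigma$. This is clear on the center, on factors where $\sigma$ is trivial, and on factors where $\Lambda=\rho_L$. On the remaining factors, of type $D_n$, $E_7$ or $E_8$, the group $L'$ has type $A_{a-1}\times D_b$, $D_6$ or $E_7$. The types of $\sigma'$ then lie in $U$, by the branching law from $SO(2n)$ to $SO(2b)$ or by Lemma \ref{lem-fixed}. The proof of Lemma \ref{lem-unip} shows that $U$ contains only one critical weight. This proves the claim.

By Proposition \ref{prop-ind}, each of the $K$-modules induced from $V^L_\tau$, $\sigma$ and $\sigma'$ has exactly one critical type. The first module is contained in the other two, so these three critical types coincide. Hence the spin-lowest $K$-type of $\pi$ is $\mu(\Lambda,\Sigma(\pi))$, and Proposition \ref{prop-formula} finishes the proof. \qed

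\section{Examples in type $E$}

In both examples $2\lambda=\rho+\varpi_2$. Roots of degree one are written as triples, as in the proof of Lemma \ref{lem-unique}. A compression replaces an entry $j+1$ by $j$.

\begin{example}
Take the member of $\widehat{E}_6^{\mathrm{d}}$ with $s\rho=[6,-1,-8,6,-8,6]$ in \cite[Table 6]{D2}. Here $\Sigma(\pi)$ consists of $\alpha_2$ and the edges $13$, $34$, $45$, $56$. So $R_0$ is the set of nine triples with exactly one even entry. It compresses to
$$
R=\{123,\ 124,\ 125,\ 126,\ 134,\ 135,\ 136,\ 234,\ 235\}.
$$
Then $2\lambda-2\rho(R)=[2,-8,1,4,1,2]$. Its dominant conjugate is $[1,2,0,2,0,1]$, in agreement with that table. \hfill\qed
\end{example}

\begin{example}
In $E_8$, let $\Sigma$ consist of $\alpha_2$ and all six edges, so that $L$ has type $D_7$. Let $\pi$ be the member of $\widehat{E}_8^{\mathrm{d}}$ contained in the representation unitarily induced from the character $2\lambda-2\rho_L$. The set $R_0$ has $24$ roots of degree one and $6$ of degree two.

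After compression, the roots of degree one are the triples with at least two entries in $\{1,2,3,4\}$, except $238$, $248$, $348$ and $347$. Those of degree two are the sets $\{1,2,3,4,p,q\}$. Thus $2\lambda-2\rho(R)=[3,-20,2,1,10,1,2,3]$, and the spin-lowest $K$-type of $\pi$ is $[4,2,0,1,0,2,0,1]$. \hfill\qed
\end{example}

\section{The converse}

We now prove Theorem C, and show that both of its hypotheses are needed.

\begin{proof}[Proof of Theorem C]
Twisting by $\theta$ fixes the $T$-parameter and negates the $A$-parameter. Since $\pi$ is Hermitian with real parameters, it is isomorphic to its twist. By Schur's lemma there is an operator $\Theta$ on $\pi$ with $\Theta^2=1$ which commutes with $K$ and anticommutes with $\frp$. Let $\pi^\pm$ be its eigenspaces. The Dirac operator interchanges $\pi^+\otimes S$ and $\pi^-\otimes S$.

Suppose that $H_D(\pi)=\ker D=0$. The isotypic components of $\pi\otimes S$ are finite-dimensional, so $D$ is bijective on each of them. As $S$ is a multiple of $V_\rho$, the $K$-modules $\pi^+\otimes V_\rho$ and $\pi^-\otimes V_\rho$ are isomorphic. Every multiplicity in $\pi\otimes V_\rho$ is therefore even. By (B1), the number of spin-lowest $K$-types of $\pi$, counted with multiplicity, is
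$$
\sum_{\|\kappa+\rho\|=c}\dim\Hom_K(V_\kappa,\ \pi\otimes V_\rho),
$$
where $c$ is their common spin norm. So this number is even. The second statement follows from this and the last assertion of Theorem \ref{thm-known}.
\end{proof}

The infinitesimal character must be real. A unitary principal series with $T$-parameter $\rho$ contains its only spin-lowest $K$-type $\rho$ once. If its $A$-parameter is non-zero, it has no Dirac cohomology. The next example shows that unitarity must also be assumed.

\begin{example}\label{ex-G2}
Let $G$ be of type $G_2$, with $\alpha_1$ short. Put $\lambda=\rho/2$, $\beta=\alpha_1+\alpha_2$ and $\pi=J(\lambda,-s_\beta\lambda)$. This module is Hermitian and has real infinitesimal character.

The integral root system of $\lambda$ has type $A_1\times A_1$, and $\beta$ is one of its simple roots, with $\langle\lambda,\beta^\vee\rangle=2$. By \cite{BG}, the principal series $X(\lambda,-s_\beta\lambda)$ has length two, with factors $\pi$ and $X(\lambda,-\lambda)$. Its $T$-parameter $\rho-2\beta$ has multiplicity two in $V_\rho$, because
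$$
2\beta=\alpha_2+(2\alpha_1+\alpha_2)=\alpha_1+\alpha_2+(\alpha_1+\alpha_2)
$$
are the only expressions of $2\beta$ as a sum of distinct positive roots. The module $X(\lambda,-\lambda)$ contains $V_\rho$ once, and hence so does $\pi$. Every dominant $\delta\neq\rho$ has $\|\delta\|_{\spin}>\|\rho\|$. Thus $\rho$ is the unique spin-lowest $K$-type of $\pi$, it occurs once, and its spin norm is $\|2\lambda\|$.

Let $L$ be the Levi subgroup with roots $\pm\beta$. Comparing the composition series for $L$ and for $G$ shows that $\pi$ is irreducibly induced from $J_L(\lambda,-s_\beta\lambda)$. That module is four-dimensional, and its invariant Hermitian form is indefinite. The induced form is then indefinite as well. It is the only invariant form on $\pi$ up to a scalar, so $\pi$ is not unitary. \hfill\qed
\end{example}

\end{document}
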